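\documentclass{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\simp}{\mathbf{\Delta}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dop}{\simp^{\op}}
\newcommand{\Dnop}{\simp^{n,\op}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Bimod}{\mathrm{Bimod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\CatI}{\mathrm{Cat}_{\infty}}
\newcommand{\fALG}{\mathfrak{ALG}}
\newcommand{\fAlg}{\mathfrak{Alg}}

\title{A Short Construction of the Higher Morita Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

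\begin{document}

\begin{abstract}
We give a short proof of Haugseng's theorem that the $\EE_n$-algebras and iterated bimodules in an $\EE_n$-monoidal $\infty$-category with good relative tensor products form an $(\infty,n+1)$-category. The proof treats all $n$ at once. It consists of two ordinary relative Kan extensions, one computed by a pullback and one by a bar construction, and an interchange of colimits. We also recover the monoidal structures on these higher categories and the description of their mapping $(\infty,n)$-categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Haugseng \cite{Hau17}, which assembles $\EE_n$-algebras and their iterated bimodules into an $(\infty,n+1)$-category. We construct the same object as he does, under the same hypothesis. The argument uses no operadic Kan extensions, model structures or monadicity, and there is no induction on $n$.

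\subsection{Summary of Results}

Let $\C$ be a monoidal $\infty$-category. A $k$-simplex of its Morita category involves algebras $M(0,0),\dots,M(k,k)$, bimodules $M(a,b)$ for $a<b$, and coherent balanced maps $M(a,j)\otimes M(j,b)\to M(a,b)$. Haugseng encodes these data as an algebra on $(\simp_{/[k]})^{\op}$. He keeps only the \emph{composite} algebras, in which $M(a,b)$ is the iterated relative tensor product of the consecutive bimodules between $a$ and $b$.

For an $\EE_n$-monoidal $\C$, one replaces $[k]$ by an object $I$ of $\simp^n$ and obtains an $\infty$-category $\fALG_n(\C)_I$ of composite algebras. The hypothesis on $\C$ is that it has \emph{good relative tensor products}: bar constructions have colimits, and tensoring preserves these colimits. The main theorem is the following; see \cite[Theorems 1.1 and 5.31]{Hau17}.

\begin{thm}\label{thm:main}
Let $\C$ be an $\EE_n$-monoidal $\infty$-category with good relative tensor products. Then $I\mapsto\fALG_n(\C)_I$ is an $n$-uple category object in $\CatI$. Its underlying $(\infty,n+1)$-category $\fAlg_n(\C)$ has $\EE_n$-algebras as objects and, for $i\le n$, has $\EE_{n-i}$-algebras in $i$-fold iterated bimodules as $i$-morphisms.
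\end{thm}

There are two things to prove: the simplicial operators preserve composite algebras, and the Segal condition holds. We make the first almost immediate by defining $M$ to be composite when
\[ M(a,j)\otimes_{M(j,j)}M(j,b)\longrightarrow M(a,b) \]
is an equivalence for all $a<j<b$. For the second we cut $[k]$ at a single vertex $j$. Algebras on the two halves are glued by a right Kan extension, and the bimodules that cross the cut are then supplied by a left Kan extension. An interchange of two colimits shows that the result is composite.

The other two theorems of \cite{Hau17} can be derived in the same framework, and we include their proofs.

\begin{thm}\label{thm:mon}
If $\C$ is $\EE_{n+m}$-monoidal and has good relative tensor products, then $\fAlg_n(\C)$ is naturally $\EE_m$-monoidal.
\end{thm}

\begin{thm}\label{thm:maps}
Let $\C$ be as in Theorem~\ref{thm:main}, and let $A$ and $B$ be $\EE_n$-algebras in $\C$. Then $\Bimod_{A,B}(\C)$ has a natural $\EE_{n-1}$-monoidal structure with good relative tensor products, and
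\[ \fAlg_n(\C)(A,B)\simeq\fAlg_{n-1}(\Bimod_{A,B}(\C)). \]
For the unit algebra this gives $\fAlg_n(\C)(\mathbf 1,\mathbf 1)\simeq\fAlg_{n-1}(\C)$.
\end{thm}

\subsection{Related Work}

The case $n=1$ was first treated by Lurie \cite[\S4.4]{HA}. The indexing categories we use, and the three theorems above, are Haugseng's. His proof builds composite algebras by operadic left Kan extension, for which he develops a theory over $\Dnop$. He obtains the Segal condition from a filtration by simplices in a model category, and functoriality from a cofinality theorem for ``$\phi$-cellular'' maps \cite[\S\S4.3--4.4]{Hau17}.

The simplest earlier proof known to us is in his later note \cite{Hau23}. There the filtration is replaced by a comparison of free algebra monads, together with a Day convolution embedding. The operadic Kan extensions and the cofinality theorem \cite[Proposition 4.37]{Hau17} are retained, and higher $n$ is reached by induction. Our proof needs none of these ingredients.

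Blom \cite{Blom} proves a universal property of the Morita construction for double $\infty$-categories. He also computes with Kan extensions, and we claim no novelty for their use as such. Building long composites from binary ones is likewise familiar from virtual double categories \cite{CS}. Our contribution is to organize the whole proof around the binary condition and a single cut. Geometric models, based on factorization algebras, are constructed in \cite{Sch,SSS}.

In \S\ref{subsec:fib} we adapt Shulman's argument that a double category with restrictions also has extensions \cite[Theorem 4.1]{Shu}; for an $\infty$-categorical version see Ruit \cite[Corollary 3.28]{Ruit}. The deductions in \S\ref{subsec:mon} and \S\ref{subsec:maps} follow the outline of \cite[\S\S5.4--5.5]{Hau17}. No result of \cite{Hau17} or \cite{Hau23} is used in a proof.

\subsection{Overview}

In \S\ref{sec:alg} we define composite algebras and prove that they are functorial. In \S\ref{sec:segal} we prove the Segal condition, which finishes Theorem~\ref{thm:main}. Theorems~\ref{thm:mon} and~\ref{thm:maps} are proved in \S\ref{sec:more}. The appendix checks that our definitions match Haugseng's.

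\subsection{Notation and Terminology}

We use quasicategories as in \cite{HTT}, in a universe large enough to contain $\C$. We write $\simp^n$ for the $n$-fold product of the simplex category, and $\simp_+$ for $\simp$ with $[-1]=\emptyset$ adjoined. A map in $\simp$ is \emph{inert} if it is the inclusion of an interval, and \emph{active} if it preserves the endpoints. In $\simp^n$ these terms apply coordinatewise. An \emph{$n$-uple category object} is a functor on $\Dnop$ that satisfies the Segal condition in each variable.

As in \cite{Hau17}, we treat $\EE_n$-algebras, and in particular $\EE_n$-monoidal $\infty$-categories, as $n$-fold iterated associative algebras. This agrees with the little cubes definition by the additivity theorem \cite[Theorem 5.1.2.2]{HA}.

\subsection{Some Standard Facts}\label{subsec:facts}

Let $p\colon\E\to\mathcal B$ be a coCartesian fibration. A cone $F\colon K^{\triangleright}\to\E$ is a \emph{$p$-colimit} if
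\[ \Map_{\psi}(F(\infty),e)\longrightarrow\lim_{k\in K}\Map_{\psi_k}(F(k),e) \]
is an equivalence for all $e\in\E$ and all $\psi\colon pF(\infty)\to p(e)$. Here the subscripts denote the fibres over $\psi$ and over its composites $\psi_k\colon pF(k)\to p(e)$. For $K=\Delta^0$ this says that $F$ is a coCartesian morphism. Relative colimits over a given cone in $\mathcal B$ are unique, and can be computed after restriction along a cofinal map. The notion of $p$-limit is dual. We use four facts.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R:fib} A cone $F$ is a $p$-colimit if and only if its coCartesian pushforward to the fibre over $pF(\infty)$ is a colimit that is preserved by all further pushforward functors. A $p$-colimit exists whenever the pushed-forward diagram has such a colimit \cite[Propositions 4.3.1.9 and 4.3.1.10]{HTT}.

\item\label{R:split} If $pF$ is a colimit, then $F$ is a $p$-colimit if and only if it is a colimit \cite[Proposition 4.3.1.5]{HTT}. Hence split augmented simplicial objects, and in particular constant ones, are $p$-colimits \cite[Lemma 6.1.3.16]{HTT}.

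\item\label{R:fub} Let $F\colon K^{\triangleright}\times L^{\triangleright}\to\E$ be such that $F(k,-)$ and $F(-,l)$ are $p$-colimits for all $k\in K$ and $l\in L$. Then $F(\infty,-)$ is a $p$-colimit if and only if $F(-,\infty)$ is. Indeed, since limits of spaces commute, both conditions say that the cone on $K\times L$ is a $p$-colimit.

\item\label{R:kan} Let $U\subseteq V$ be a full subcategory of an $\infty$-category over $\mathcal B$. A functor $V\to\E$ over $\mathcal B$ is a \emph{$p$-left Kan extension} from $U$ if it gives a $p$-colimit on $(U_{/v})^{\triangleright}$ for each $v\notin U$. Restriction is an equivalence from the $\infty$-category of such functors to that of the functors on $U$ for which these $p$-colimits exist. Maps out of a $p$-left Kan extension are the same as maps out of its restriction. The dual statements hold for $p$-right Kan extensions and the categories $U_{v/}$ \cite[Lemma 4.3.2.12 and Proposition 4.3.2.15]{HTT}.
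\end{enumerate}

To pass to $(\infty,n+1)$-categories we use the usual procedure. We regard $\infty$-categories as complete Segal spaces, take the underlying $(n+1)$-fold Segal space, and complete it. For an $n$-uple category object $\mathcal X$ in $\CatI$, write $\mathsf U\mathcal X$ for the result. We need two of its properties, both only in \S\ref{sec:more}.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S:prod} The functor $\mathsf U$ preserves finite products.
\item\label{S:map} For objects $x,y$ of $\mathcal X$, the mapping $(\infty,n)$-category $(\mathsf U\mathcal X)(x,y)$ is $\mathsf U$ of the fibre of $\mathcal X_{1,\bullet}\to\mathcal X_{0,\bullet}\times\mathcal X_{0,\bullet}$ at $(x,y)$.
\end{enumerate}
The underlying Segal space is a right adjoint, formed by pulling back to degenerate boundaries \cite[Proposition 2.13]{Spans}. Completion preserves products and fibres over constant objects \cite[Lemma 2.21]{Spans}, and the completion map in the outermost variable is fully faithful \cite[Theorem 1.2.13]{Goo}. These results give \ref{S:prod} and \ref{S:map}.

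\section{Algebras and Bimodules}\label{sec:alg}

In this section we set up the $\infty$-categories $\fALG_n(\C)_I$. We describe the indexing categories in \S\ref{subsec:seq} and their bar constructions in \S\ref{subsec:bar}, and in \S\ref{subsec:comp} we prove functoriality in $I$.

\subsection{Sequences and Algebras}\label{subsec:seq}

An $\EE_n$-monoidal $\infty$-category is a coCartesian fibration $p\colon\C^{\otimes}\to\Dnop$ such that, for each $K$, pushforward along the inert maps to $([1],\dots,[1])$ identifies $\C^{\otimes}_K$ with a product of copies of $\C:=\C^{\otimes}_{([1],\dots,[1])}$. Setting all coordinates but one equal to $[1]$ gives $n$ \emph{underlying monoidal $\infty$-categories}. Their tensor products are equivalent as functors $\C\times\C\to\C$, by the Eckmann--Hilton argument in the homotopy category of $\CatI$. We write $\otimes$ for any of them.

Put $\mathbf B_k=(\simp_{/[k]})^{\op}$. An object is a non-empty weakly increasing sequence $S$ in $[k]$. Morphisms out of $S$ delete and repeat entries, and the inert ones pass to a block of consecutive entries. Recording $S\colon[m]\to[k]$ by its fibres $(S_0,\dots,S_k)$ gives an identification
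\begin{equation}\label{eq:fibres}
\simp_{/[k]}\;\cong\;\simp_+^{k+1}\setminus\{(\emptyset,\dots,\emptyset)\}.
\end{equation}
We write $S_{<j}$, $S_{\le j}$, and so on, for the evident blocks of $S$.

For $I=([k_1],\dots,[k_n])$, put $\mathbf B_I=\prod_r\mathbf B_{k_r}$. This is a category over $\Dnop$. An \emph{edge} is a sequence of length two, and a \emph{cell} is an $n$-tuple of edges. The \emph{cells of} $X\in\mathbf B_I$ are the inert maps from $X$ to cells. They index the factors of the fibre $\C^{\otimes}_X$ of $p$ over the image of $X$.

\begin{defn}
Let $U\subseteq\mathbf B_I$ be a full subcategory that contains the target of every inert map out of one of its objects. An \emph{algebra on $U$} is a functor $M\colon U\to\C^{\otimes}$ over $\Dnop$ that takes inert morphisms to coCartesian morphisms. We write $\Alg(U)$ for the $\infty$-category of these.
\end{defn}

It suffices to test the inert morphisms whose target is a cell. Indeed, if $X\to Y$ is inert, then the comparison map from the pushforward of $M(X)$ to $M(Y)$ is an equivalence as soon as its components at the cells of $Y$ are.

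\subsection{Bar Constructions}\label{subsec:bar}

\begin{defn}
A \emph{wall} is a pair $w=(r,j)$ with $0<j<k_r$. An object $X\in\mathbf B_I$ \emph{jumps over} $w$ if its $r$th component $S$ has $S_j=\emptyset$, while $S_{<j}$ and $S_{>j}$ are non-empty. Equivalently, $S$ has an edge $(a,b)$ with $a<j<b$. In this case, replacing the empty fibre $S_j$ by $[q]$ in \eqref{eq:fibres} defines the \emph{bar cone}
\[ X_w\colon\simp_+^{\op}\to\mathbf B_I,\qquad X_w(-1)=X. \]
We write $Q_w\subseteq\mathbf B_I$ for the full subcategory of objects that do not jump over $w$. It contains $X_w(q)$ for $q\ge0$.
\end{defn}

For example, take $n=1$ and $k=2$, and let $w$ be the only wall. The bar cone of $(0,2)$ is $[q]\mapsto(0,1,\dots,1,2)$. Applying an algebra $M$ on $Q_w$ and pushing forward to $\C$ gives the simplicial object
\[ [q]\mapsto M(0,1)\otimes M(1,1)^{\otimes q}\otimes M(1,2). \]
We call any simplicial object of this form a \emph{bar construction}.

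\begin{defn}
A colimit in $\C$ is \emph{monoidal} if it is preserved by $x\otimes(-)\otimes y$ for all $x,y\in\C$. We say that $\C$ has \emph{good relative tensor products} if every bar construction in each of its underlying monoidal $\infty$-categories has a monoidal colimit. An $\EE_n$-monoidal functor is \emph{compatible} if it preserves these colimits.
\end{defn}

From now on $\C$ has good relative tensor products.

\begin{lemma}\label{lem:sift}
Suppose that every component of a cone $\simp_+^{\op}\to\C^{\otimes}_K$ is a monoidal colimit. Then the same is true after any pushforward. In particular, the cone is a $p$-colimit.
\end{lemma}

\begin{proof}
Constant cones are monoidal colimits. A tensor product of two monoidal colimits of shape $\Dop$ is again one, because the diagonal $\Dop\to\Dop\times\Dop$ is cofinal \cite[Lemma 5.5.8.4]{HTT}. Every morphism of $\Dnop$ is a composite of morphisms that change only one coordinate. For such a morphism, each component of the pushforward is a possibly empty tensor product of components. This proves the first claim, and the second follows from \ref{R:fib}.
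\end{proof}

\begin{lemma}\label{lem:cells}
Suppose that $X\in\mathbf B_I$ jumps over $w$.
\begin{enumerate}[label=(\roman*)]
\item If $M$ is an algebra on $Q_w$, then $MX_w|_{\Dop}$ has a $p$-colimit over the image of $X_w$ in $\Dnop$.
\item If $M$ is an algebra on $\mathbf B_I$, then $MX_w$ is a $p$-colimit if and only if, for each cell $c$ of $X$ that jumps over $w$, the pushforward of $Mc_w$ to $\C$ is a colimit.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\to c$ be a cell of $X$. It extends to a levelwise inert transformation
\begin{equation}\label{eq:tocell}
X_w\to c_w\quad\text{if $c$ jumps over $w$},\qquad X_w\to\mathrm{const}_c\quad\text{otherwise}.
\end{equation}
Push $MX_w$ forward to $\C^{\otimes}_X$. Since $M$ takes inert morphisms to coCartesian ones, the component at $c$ is the pushforward of $Mc_w$ in the first case, and is constant in the second.

In the first case, write $w=(r,j)$ and let $(a,b)$ be the $r$th edge of $c$. Restrict $M$ to sequences with values in $\{a,j,b\}$ in direction $r$, keeping the other edges of $c$ fixed. This exhibits the simplicial part of the component at $c$ as a bar construction in the $r$th underlying monoidal $\infty$-category. So every component of the simplicial part has a monoidal colimit. Both claims now follow from Lemma~\ref{lem:sift} and \ref{R:fib}.
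\end{proof}

\subsection{Composite Algebras and their Functoriality}\label{subsec:comp}

\begin{defn}\label{defn:comp}
An algebra $M$ on $\mathbf B_I$ is \emph{$w$-composite} if $MX_w$ is a $p$-colimit for every $X$ that jumps over $w$. It is \emph{composite} if it is $w$-composite for every wall $w$. We write $\fALG_n(\C)_I\subseteq\Alg(\mathbf B_I)$ for the full subcategory of composite algebras.
\end{defn}

By Lemma~\ref{lem:cells}(ii), it is enough to check this when $X$ is a cell. For $n=1$, the condition then says that $M(a,j)\otimes_{M(j,j)}M(j,b)\to M(a,b)$ is an equivalence.

\begin{propn}\label{prop:funct}
For any $\phi\colon J\to I$ in $\simp^n$, restriction along $\phi_*\colon\mathbf B_J\to\mathbf B_I$ preserves composite algebras. Thus $\fALG_n(\C)$ is a functor $\Dnop\to\CatI$.
\end{propn}

\begin{proof}
Let $c$ be a cell of $\mathbf B_J$ that jumps over $w=(r,j)$, with $r$th edge $(a,b)$. The $r$th component of $\phi_*c_w(q)$ is
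\[ (\phi_ra,\ \phi_rj,\dots,\phi_rj,\ \phi_rb), \]
with $q+1$ middle entries. If $\phi_ra<\phi_rj<\phi_rb$, then $\phi_*c_w$ is a bar cone. Otherwise the middle entries equal one of the outer ones, and that entry provides an extra degeneracy, so $\phi_*c_w$ is split. In both cases a composite algebra takes it to a $p$-colimit, using \ref{R:split} in the second.
\end{proof}

\section{The $(\infty,n+1)$-Category of $\EE_n$-Algebras}\label{sec:segal}

We now prove the Segal condition, one coordinate and one vertex at a time, and then identify the objects and morphisms of the resulting higher category.

\subsection{The Segal Condition}

Fix a wall $w$. After permuting coordinates we may assume that $w=(1,j)$. Write $I=([k],J)$ and $T=\mathbf B_J$, so that $\mathbf B_I=\mathbf B_k\times T$.

\begin{propn}\label{prop:cut}
Restriction to the intervals $[0,j]$ and $[j,k]$ gives an equivalence
\[ \fALG_n(\C)_{([k],J)}\longrightarrow\fALG_n(\C)_{([j],J)}\times_{\fALG_n(\C)_{([0],J)}}\fALG_n(\C)_{([k-j],J)}. \]
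\end{propn}

Let $L$, $R$ and $O$ be the full subcategories of $\mathbf B_I$ whose objects have first component in $[0,j]$, in $[j,k]$ and in $\{j\}$, respectively. We consider the full subcategories
\[ P:=L\cup R\ \subseteq\ Q:=Q_w\ \subseteq\ \mathbf B_I. \]
A chain of morphisms that starts in $L$ stays in $L$, and likewise for $R$. The nerve of $P$ is therefore the pushout of the nerves of $L$ and $R$ along that of $O$. This is a pushout along monomorphisms, so
\begin{equation}\label{eq:P}
\Alg(P)\simeq\Alg(L)\times_{\Alg(O)}\Alg(R).
\end{equation}
We extend algebras first from $P$ to $Q$, and then from $Q$ to $\mathbf B_I$.

\begin{lemma}\label{lem:right}
The restriction $\Alg(Q)\to\Alg(P)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $X=(S,t)$ lie in $Q$ but not in $P$. Then $S_{<j}$, $S_j$ and $S_{>j}$ are all non-empty. So $X$ has inert maps to the cospan
\[ X_L=(S_{\le j},t)\ \longrightarrow\ X_O=(S_j,t)\ \longleftarrow\ X_R=(S_{\ge j},t). \]
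This cospan is coinitial in $P_{X/}$. Indeed, a map $X\to Y$ with $Y\in P$ factors uniquely through each of the three objects if $Y\in O$. Otherwise it factors through exactly one of them, again uniquely. The relevant comma category is thus the whole cospan or a point, and both are weakly contractible.

Every cell of $X$ is a cell of $X_L$ or of $X_R$, and the common ones are the cells of $X_O$. Hence
\[ \C^{\otimes}_X\simeq\C^{\otimes}_{X_L}\times_{\C^{\otimes}_{X_O}}\C^{\otimes}_{X_R}. \]
An algebra $M$ on $P$ takes the cospan to a pair of coCartesian morphisms, which therefore extends to a square of coCartesian morphisms. Any such square is a $p$-limit, since mapping spaces in a pullback of $\infty$-categories are pullbacks.

It follows that $M$ has a $p$-right Kan extension to $Q$. Moreover, an extension of $M$ is a $p$-right Kan extension exactly when it takes all the maps $X\to X_L$ and $X\to X_R$ to coCartesian morphisms. Since each cell of $X$ factors through one of these two maps, this holds exactly when the extension is an algebra. Now apply \ref{R:kan}.
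\end{proof}

\begin{lemma}\label{lem:left}
Restriction is an equivalence from the $\infty$-category of $w$-composite algebras on $\mathbf B_I$ to $\Alg(Q)$.
\end{lemma}

\begin{proof}
Let $X=(S,t)$ jump over $w$, and consider a morphism $(S',t')\to X$. Since $S$ maps to $S'$ in $\simp_{/[k]}$, both $S'_{<j}$ and $S'_{>j}$ are non-empty. So $(S',t')$ lies in $Q$ if and only if $S'_j\ne\emptyset$. By \eqref{eq:fibres},
\[ Q_{/X}\ \cong\ \Dop\times\prod_{i\ne j}\big((\simp_+)_{S_i/}\big)^{\op}\times T_{/t}. \]
Every factor after the first has a final object, so $X_w\colon\Dop\to Q_{/X}$ is cofinal. A functor $M$ on $\mathbf B_I$ is therefore a $p$-left Kan extension from $Q$ if and only if all the cones $MX_w$ are $p$-colimits. By Lemma~\ref{lem:cells}(i), every algebra on $Q$ has such an extension $M$.

By \ref{R:kan}, it remains to see that $M$ is an algebra. Let $X\to c$ be a cell of an object $X\notin Q$, and apply $M$ to the transformation \eqref{eq:tocell}. Its source is a $p$-colimit. So is its target, which is either $Mc_w$ or a constant cone. In each degree $q\ge0$ it is coCartesian, being the image of an inert morphism of $Q$. By \ref{R:fub}, applied to $\simp_+^{\op}\times\Delta^1$, the morphism $M(X)\to M(c)$ is coCartesian too.
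\end{proof}

\begin{lemma}\label{lem:assoc}
An algebra $M$ on $\mathbf B_I$ is composite if and only if it is $w$-composite and its restrictions to $L$ and $R$ are composite.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. Suppose that they hold. Let $v\ne w$ be another wall, and let $X$ jump over $v$. We must show that $MX_v$ is a $p$-colimit.

Suppose first that $X\in Q$. Then every cell of $X$ lies in $L$ or in $R$, and so do the bar cones of that cell. Thus $MX_v$ is a $p$-colimit by Lemma~\ref{lem:cells}(ii).

Now suppose that $X$ jumps over $w$. The walls $w$ and $v$ correspond to different empty fibres of $X$. Filling these independently, by $[q]$ and $[q']$, gives a functor
\[ F\colon\simp_+^{\op}\times\simp_+^{\op}\to\mathbf B_I,\qquad F(-1,-)=X_v. \]
For $q\ge0$, the cone $F(q,-)$ is the $v$-bar cone of $X_w(q)\in Q$. So $MF(q,-)$ is a $p$-colimit by the first case. For every $q'\ge-1$, the cone $F(-,q')$ is a $w$-bar cone, so $MF(-,q')$ is a $p$-colimit by assumption. By \ref{R:fub}, $MF(-1,-)$ is a $p$-colimit.
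\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
By \eqref{eq:P} and Lemmas~\ref{lem:right} and~\ref{lem:left}, restriction identifies $w$-composite algebras on $\mathbf B_I$ with $\Alg(L)\times_{\Alg(O)}\Alg(R)$. By Lemma~\ref{lem:assoc}, the composite algebras correspond to the pairs of composite algebras.
\end{proof}

\subsection{Objects and Morphisms}\label{subsec:cells}

The pushforward functors in the last $n-1$ coordinates are monoidal in the first coordinate. So the $\infty$-categories of algebras on $\mathbf B_0$ and $\mathbf B_1$, taken in the first coordinate, inherit $\EE_{n-1}$-monoidal structures. We denote these by $\Ass(\C)$ and $\Bimod(\C)$.

Explicitly, $\Bimod(\C)^{\otimes}$ is the full subcategory of
\[ \Fun(\mathbf B_1,\C^{\otimes})\times_{\Fun(\mathbf B_1,\Dnop)}\simp^{n-1,\op} \]
whose fibre over $K$ consists of the algebras on $\mathbf B_1$ in the monoidal $\infty$-category $\C^{\otimes}_{\bullet,K}$. Its coCartesian morphisms are the pointwise ones \cite[Proposition 3.1.2.1]{HTT}. An inert morphism in a product is a composite of inert morphisms in the factors, so the exponential law gives
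\begin{equation}\label{eq:exp}
\{\text{algebras on $\mathbf B_1\times\mathbf B_J$ in $\C$}\}\simeq\{\text{algebras on $\mathbf B_J$ in $\Bimod(\C)$}\}.
\end{equation}
The same holds for $\mathbf B_0=\Dop$ and $\Ass(\C)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:funct} makes $\fALG_n(\C)$ a functor on $\Dnop$. Proposition~\ref{prop:cut} gives the Segal condition in each coordinate, by induction on $k$. We define $\fAlg_n(\C)=\mathsf U\,\fALG_n(\C)$.

If $I$ consists of $i$ copies of $[1]$ followed by $n-i$ copies of $[0]$, there are no walls, so every algebra is composite. By \eqref{eq:exp}, $\fALG_n(\C)_I$ is then obtained from $\C$ by applying $\Bimod$ $i$ times and $\Ass$ $n-i$ times. Its objects are thus $\EE_{n-i}$-algebras in $i$-fold iterated bimodules. The $i$-morphisms of the underlying Segal space are those among them with globular boundary.
\end{proof}

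\section{Monoidal Structures and Mapping Categories}\label{sec:more}

This section derives Theorems~\ref{thm:mon} and~\ref{thm:maps}. The first is formal. The second requires extension of scalars, which we extract from the case $n=1$ of Theorem~\ref{thm:main}.

\subsection{Monoidal Structures}\label{subsec:mon}

\begin{proof}[Proof of Theorem~\ref{thm:mon}]
By Lemma~\ref{lem:cells}(ii), compatible functors preserve composite algebras. So $\fALG_n$ is a functor on the $\infty$-category of $\EE_n$-monoidal $\infty$-categories with good relative tensor products and compatible functors. Algebras and colimits in a product are formed componentwise. Hence this $\infty$-category has finite products, and $\fALG_n$ preserves them. By \ref{S:prod}, so does $\fAlg_n$.

An $\EE_{n+m}$-monoidal $\C$ gives an $\EE_m$-monoid $K\mapsto\C^{\otimes}_{\bullet,K}$ in $\EE_n$-monoidal $\infty$-categories. Its values are powers of $\C$, and its structure maps are compatible by Lemma~\ref{lem:sift}. Applying $\fAlg_n$ gives the required $\EE_m$-monoid.
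\end{proof}

\subsection{Restriction and Extension of Scalars}\label{subsec:fib}

In this subsection $n=1$. Let
\[ \pi=(s,t)\colon\Bimod(\C)\to\Ass(\C)\times\Ass(\C) \]
be restriction to the constant sequences in $\mathbf B_1$.

\begin{lemma}\label{lem:res}
The functor $\pi$ is a Cartesian fibration. A morphism is $\pi$-Cartesian if and only if it is an equivalence at the edge $(0,1)$.
\end{lemma}

\begin{proof}
Take a bimodule $N$ and a map $(f,g)\colon(A,B)\to\pi N$. These define a functor on the full subcategory $Z\subseteq\mathbf B_1\times\Delta^1$ consisting of all $(S,1)$, together with those $(S,0)$ for which $S$ is constant. We extend it by $p$-right Kan extension.

If $S_0$ and $S_1$ are non-empty, the zigzag
\[ (S_0,0)\to(S_0,1)\leftarrow(S,1)\to(S_1,1)\leftarrow(S_1,0) \]
is coinitial in $Z_{(S,0)/}$. As in Lemma~\ref{lem:right}, each comma category is a point or a cospan. Under $\C^{\otimes}_S\simeq\C^{\otimes}_{S_0}\times\C\times\C^{\otimes}_{S_1}$ we have $N(S)=(N(S_0),N(0,1),N(S_1))$. Comparing mapping spaces shows that the zigzag has the $p$-limit
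\[ N'(S)=(A(S_0),N(0,1),B(S_1)). \]
Its maps to $A(S_0)$ and $B(S_1)$ are coCartesian, and its map to $N(S)$ is $(f,\id,g)$.

So the Kan extension exists. It is a morphism of bimodules $N'\to N$ over $(f,g)$ that is an equivalence at $(0,1)$. Applying the universal property in \ref{R:kan} to the identity morphism of a bimodule $M$ gives
\[ \Map(M,N')\simeq\Map(M,N)\times_{\Map(\pi M,\pi N)}\Map(\pi M,(A,B)), \]
which says that $N'\to N$ is Cartesian. The characterization follows because evaluation at the three edges of $\mathbf B_1$ is conservative.
\end{proof}

\begin{propn}\label{prop:ext}
The functor $\pi$ is a coCartesian fibration, and compatible monoidal functors preserve its coCartesian morphisms.
\end{propn}

\begin{proof}
Write $A\mapsto U_A$ for the degeneracy $\Ass(\C)\to\Bimod(\C)$, and $\odot$ for composition in $\fALG_1(\C)$. By Theorem~\ref{thm:main}, $\odot$ is associative and unital up to natural equivalence.

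For $f\colon A\to A'$, let $\epsilon_f\colon H_f\to U_{A'}$ be the Cartesian lift of $(\id,f)$. Factor $U_f$ as $\epsilon_f\eta_f$, where $\eta_f\colon U_A\to H_f$ lies over $(f,\id)$. These constructions are natural in $f$ \cite[Proposition 3.1.2.1]{HTT}. The morphism
\[ \theta=\epsilon_f\odot\eta_f\colon H_f\odot U_A\to U_{A'}\odot H_f \]
is an equivalence. Indeed, its composite with $U_{A'}\odot\epsilon_f$ is $\epsilon_f\odot U_f$. Both of these are equivalent to $\epsilon_f$, hence Cartesian. So $\theta$ is Cartesian, and it lies over an identity.

We claim that $\eta_f\odot M\colon M\to H_f\odot M$ is $s$-coCartesian whenever $sM=A$. Let $\mathcal W$ be the $\infty$-category of pairs $(f\colon A\to A',M)$ with $sM=A$. Consider the functors
\[ \ell(f,M)=H_f\odot M,\qquad \rho(N)=(\id_{sN},N) \]
between $\mathcal W$ and $\Bimod(\C)$; the functor $\rho$ is fully faithful. The map $(f,\id)\colon f\to\id_{A'}$ and the map $\eta_f\odot M$ together define a transformation $\alpha\colon\id\to\rho\ell$.

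This transformation is invertible on the image of $\rho$, since $\epsilon_{\id}$ and $\eta_{\id}$ are invertible. By naturality of $\epsilon$, the map $H_f\to H_{\id}\simeq U_{A'}$ is $\epsilon_f$. Hence
\[ \ell(\alpha_{(f,M)})\simeq\epsilon_f\odot(\eta_f\odot M)\simeq\theta\odot M \]
is invertible as well. These two properties imply that $\alpha$ is the unit of an adjunction $\ell\dashv\rho$ \cite[Proposition 5.2.7.4]{HTT}. Therefore
\[ \Map(H_f\odot M,N)\simeq\Map_{\mathcal W}((f,M),\rho N)\simeq\Map(A',sN)\times_{\Map(A,sN)}\Map(M,N), \]
which proves the claim.

Since $t(\eta_f\odot M)$ is an identity, $\eta_f\odot M$ is a $\pi$-coCartesian lift of $(f,\id)$ \cite[Proposition 2.4.1.3]{HTT}. The mirror image of the argument lifts $(\id,g)$, and composites of these lift $(f,g)$. Finally, a compatible monoidal functor preserves $U$, $\odot$ and, by Lemma~\ref{lem:res}, Cartesian morphisms. It therefore preserves these lifts.
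\end{proof}

\subsection{The Mapping $(\infty,n)$-Categories}\label{subsec:maps}

Let $n\ge1$ again be arbitrary. Consider the $\EE_{n-1}$-monoidal functor
\[ \pi\colon\E=\Bimod(\C)\longrightarrow\F=\Ass(\C)\times\Ass(\C). \]
By Proposition~\ref{prop:ext} and Lemma~\ref{lem:sift}, the map $\E^{\otimes}\to\F^{\otimes}$ is a coCartesian fibration on each fibre over $\simp^{n-1,\op}$, and the pushforward functors preserve the coCartesian morphisms of these fibres. It is therefore itself a coCartesian fibration \cite[Propositions 2.4.2.8 and 2.4.2.11]{HTT}.

A pair $a=(A,B)$ of $\EE_n$-algebras is a section of $\F^{\otimes}\to\simp^{n-1,\op}$ that takes inert morphisms to coCartesian ones. Pulling back $\E^{\otimes}$ along it gives an $\EE_{n-1}$-monoidal structure on the fibre $\D=\Bimod_{A,B}(\C)$. Its tensor product $x\boxtimes y$ is the pushforward of $x\otimes y$ along $a\otimes a\to a$.

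\begin{lemma}\label{lem:fibre}
The $\EE_{n-1}$-monoidal $\infty$-category $\D$ has good relative tensor products. An algebra on $\mathbf B_J$ in $\D$ is composite if and only if the corresponding algebra on $\mathbf B_1\times\mathbf B_J$ in $\C$ is composite.
\end{lemma}

\begin{proof}
We first consider $\E$. Evaluation at an edge of $\mathbf B_1$ is monoidal, so it takes bar constructions to bar constructions. By Lemma~\ref{lem:sift}, a bar construction in $\E$ therefore has a $p$-colimit at every object of $\mathbf B_1$. Pointwise $p$-colimits assemble to a colimit among functors over the base \cite[Lemma 3.2.2.9]{HA}, and this colimit is an algebra by \ref{R:fub}.

So bar constructions in $\E$ have colimits, which are preserved and jointly detected by evaluation at edges. In particular they are monoidal. The same is true in $\F$, and $\pi$ preserves these colimits. As $[1]$ has no walls, Lemma~\ref{lem:cells}(ii) shows that \eqref{eq:exp} identifies composite algebras with composite algebras.

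Now let $Y_\bullet$ be the bar construction of an algebra in $\D$. Let $\widetilde Y_\bullet$ be the bar construction of the same algebra in $\E$, and let $Y$ be its colimit. Then $\pi\widetilde Y_\bullet$ is the split bar construction $a^{\otimes(\bullet+2)}$, with colimit $a$, and $Y_\bullet$ is the pushforward of $\widetilde Y_\bullet$ to the fibre over $a$. By \ref{R:split} the cone $\widetilde Y_\bullet\to Y$ is a $\pi$-colimit. By \ref{R:fib}, $Y$ is then also the colimit of $Y_\bullet$ in $\D$. The comparison maps that test whether an algebra is composite are thus the same in $\D$ as in $\E$.

For $x,y\in\D$, the cone $x\otimes\widetilde Y_\bullet\otimes y\to x\otimes Y\otimes y$ is likewise a colimit lying over a colimit, hence a $\pi$-colimit. Its pushforward along $a^{\otimes3}\to a$ is $x\boxtimes Y_\bullet\boxtimes y\to x\boxtimes Y\boxtimes y$, which is a colimit by \ref{R:fib}. So the colimit $Y$ is monoidal in $\D$.
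\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
Algebras in $\D$ are the algebras in $\E$ that lie over $a$. By \eqref{eq:exp} and Lemma~\ref{lem:fibre}, $\fALG_{n-1}(\D)_J$ is therefore the fibre at $(A,B)$ of
\[ \fALG_n(\C)_{([1],J)}\to\fALG_n(\C)_{([0],J)}\times\fALG_n(\C)_{([0],J)}, \]
naturally in $J$. The first equivalence now follows from \ref{S:map}. For $n=1$ we read $\fAlg_0(\D)$ as $\D$.

The unit algebra $\mathbf 1$ is the essentially unique section of $p$ that takes all morphisms to coCartesian ones. Let $M$ be a $\mathbf 1$-$\mathbf 1$-bimodule. The edge $(0,1)$ is initial in $\mathbf B_1$. Its map to any edge is either the identity, or an inert map followed by a map of constant sequences, so $M$ takes it to a coCartesian morphism. Testing on edges shows that $M$ takes every map out of $(0,1)$, and hence every map, to a coCartesian morphism.

Conversely, any functor on $\mathbf B_1$ over $\Dop$ with this property is a $\mathbf 1$-$\mathbf 1$-bimodule. Such functors are equivalent to their values at the initial object. So evaluation at $(0,1)$ is an equivalence $\Bimod_{\mathbf 1,\mathbf 1}(\C)\to\C$. It is $\EE_{n-1}$-monoidal, because the section $(\mathbf 1,\mathbf 1)$ and the evaluation functor both preserve coCartesian morphisms.
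\end{proof}

\appendix

\section{Comparison with the Original Definitions}

We check that our hypothesis follows from Haugseng's, and that our composite algebras are his.

Call an object of $\mathbf B_I$ \emph{cellular} if it jumps over no wall. For a cell $c$, let $\Lambda_c$ be the category of active maps $Y\to c$ with $Y$ cellular. An algebra $M$ on the cellular objects gives, by pushforward, a diagram $\Lambda_c\to\C$. Haugseng's hypothesis is that all such diagrams have monoidal colimits \cite[Definition 5.18]{Hau17}. He calls an algebra on $\mathbf B_I$ composite if it is the operadic left Kan extension of its cellular part \cite[Definition 5.21]{Hau17}. This means that $M(c)$ is the colimit over $\Lambda_c$ for every cell $c$.

Let $W$ be the set of walls over which $c$ jumps. Filling all of them gives a functor $(\Dop)^W\to\Lambda_c$, and this functor is cofinal, as Haugseng also observes. To see this, we may work in one coordinate, with $c=(a,b)$. If $a=b$, then $c$ is final in $\Lambda_c$. If $a<b$, then \eqref{eq:fibres} writes $\Lambda_c$ as the product of $(\Dop)^{b-a-1}$ and two further categories. These record the fibres $Y_a$ and $Y_b$, pointed by their first and last elements respectively, and each has the final object $[0]$.

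\begin{propn}
Haugseng's hypothesis implies that $\C$ has good relative tensor products. An algebra is then composite in his sense if and only if it is composite in the sense of Definition~\ref{defn:comp}.
\end{propn}

\begin{proof}
Take an algebra on the cellular part of $\mathbf B_2$ in the $r$th underlying monoidal $\infty$-category. Let $I$ have $[2]$ in position $r$ and $[1]$ elsewhere. Pushing forward from the initial object of $\mathbf B_1^{\,n-1}$ extends the algebra to the cellular part of $\mathbf B_I$. Let $c$ be the cell with $(0,2)$ in position $r$ and $(0,1)$ elsewhere. The colimit over $\Lambda_c$ is the colimit of the given bar construction, which proves the first claim.

For the second, we show by induction on $d$ that the two conditions agree on the cells that jump over at most $d$ walls. Both are automatic for $d=0$. Suppose that they hold for cells with fewer than $d$ jumps. Let $c$ jump over a set $W$ of $d$ walls, and choose any $w\in W$.

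Once $w$ has been filled, every cell of the resulting object jumps over fewer than $d$ walls, and this remains true after filling more walls. By Lemma~\ref{lem:cells}(ii), $M$ takes all bar cones of such objects to $p$-colimits. Now compute the colimit over $(\Dop)^W$ one variable at a time, leaving $w$ until last. What remains is the colimit of the pushforward of $Mc_w|_{\Dop}$. So Haugseng's condition at $c$ is equivalent to $Mc_w$ being a $p$-colimit, for any one choice of $w$, and hence for all.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Blom} T.~Blom, \emph{On the straightening of every functor}, arXiv:2408.16539.

\bibitem{CS} G.~S.~H.~Cruttwell and M.~Shulman, \emph{A unified framework for generalized multicategories}, Theory Appl. Categ. 24 (2010), 580--655.

\bibitem{Hau17} R.~Haugseng, \emph{The higher Morita category of $\EE_n$-algebras}, Geom. Topol. 21 (2017), 1631--1730; arXiv:1412.8459.

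\bibitem{Spans} R.~Haugseng, \emph{Iterated spans and classical topological field theories}, Math. Z. 289 (2018). Numbering as in the 2014 preprint, arXiv:1409.0837.

\bibitem{Hau23} R.~Haugseng, \emph{Some remarks on higher Morita categories}, arXiv:2309.09761.

\bibitem{HTT} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{Goo} J.~Lurie, \emph{$(\infty,2)$-categories and the Goodwillie calculus I}, arXiv:0905.0462.

\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017 version.

\bibitem{Ruit} J.~Ruit, \emph{Formal category theory in $\infty$-equipments I}, arXiv:2308.03583.

\bibitem{Sch} C.~Scheimbauer, \emph{Factorization homology as a fully extended topological field theory}, PhD thesis, ETH Z\"urich, 2014.

\bibitem{SSS} C.~Scheimbauer, P.~Steffens and W.~Stewart, \emph{On dualizability and invertibility in the higher Morita category}, arXiv:2607.16953.

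\bibitem{Shu} M.~Shulman, \emph{Framed bicategories and monoidal fibrations}, Theory Appl. Categ. 20 (2008), 650--738.

\end{thebibliography}

\end{document}
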